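# Strong equivalence with ordered disjunction: the collapse problem and a dichotomy for contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambidis, Nomikos and Rondogiannis proved that two logic programs with ordered disjunction (LPODs) are strongly equivalent exactly when they are equivalent in a four-valued logic. Their observer can see the auxiliary truth value $F^*$. They left open the case in which only two-valued preferred answer sets are visible, and the case in which contexts are normal programs. We solve both problems with one theorem. Under mild closure conditions, every class of contexts yields one of just two relations: equality of models, or equality of *essential* models. The theorem covers disjunctive and nested programs and every preference order extending inclusion. It holds even if the observer learns only whether the preferred answer set is unique.

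## 1. Known results and new results

Lifschitz, Pearce and Valverde [6] characterized strong equivalence of ordinary programs as equivalence in the logic of here-and-there. For LPODs under the original semantics of Brewka, Niemelä and Syrjänen [1], Faber, Tompits and Woltran [5] characterized eight notions of strong equivalence. Their characterizations for preferred answer sets use the satisfaction degrees of rules. Cabalar [2] captured the answer sets of LPODs, without the preferences, in equilibrium logic.

Charalambidis, Rondogiannis and Troumpoukis [3] gave LPODs a four-valued, purely model-theoretic semantics. To my knowledge, the best result on strong equivalence for this semantics is the following.

> **Theorem (Charalambidis, Nomikos, Rondogiannis [4]).** For LPODs $P,Q$ without strong negation, the following are equivalent:
> 1. $P$ and $Q$ have the same four-valued models.
> 2. $P\cup R$ and $Q\cup R$ have the same answer sets for every LPOD $R$.
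> 3. $P\cup R$ and $Q\cup R$ have the same most-preferred answer sets for every LPOD $R$.
>
> Deciding these conditions is coNP-complete.

Here answer sets are compared together with their $F^*$ values, and preference is by inclusion. The last section of [4] leaves several questions open. The table lists them with our answers.

| Left open in [4] | Result here |
|---|---|
| *Collapsed* strong equivalence, where $F^*$ is read as $F$ | It equals four-valued equivalence (Theorem 1(a)). |
| Normal programs as contexts | They give a strictly coarser relation, characterized by essential models (Theorem 1(b)). |
| Disjunctive LPODs and strong negation | Both are covered, as are all nested programs (Theorem 1, Corollary 7). |
| Preferences other than inclusion | All orders on $F^*$-sets that extend inclusion, such as cardinality, give the same equivalence (Theorem 1). |
| The formal relation to [5] | It is determined in Proposition 10. |

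We also treat arbitrary theories of the four-valued logic, where logical equivalence is no longer the right criterion (Theorem 8). The proof of Theorem 1 does not use the theorem of [4].

## 2. Definitions and main theorem

### The semantics of [3, 4]

Fix a countably infinite set $\Sigma$ of atoms. An *interpretation* $I$ maps $\Sigma$ to the chain $F<F^*<T^*<T$. The connectives $\wedge$ (also written as a comma) and $\vee$ are minimum and maximum. The others are defined as follows:

- $I(\mathit{not}\ \varphi)$ is $T$ if $I(\varphi)\le F^*$, and $F$ otherwise.
- $I(\varphi\leftarrow\psi)$ is $T$ if $I(\varphi)\ge I(\psi)$, and $F$ otherwise. An empty body has value $T$.
- $I(\varphi\times\psi)$ is $I(\psi)$ if $I(\varphi)=F^*$, and $I(\varphi)$ otherwise.

A *theory* $P$ is a finite set of formulas. We write $I\models P$ if all of them have value $T$, and $\mathrm{Mod}(P)$ for the set of such $I$.

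A *nested program* consists of rules $\varphi\leftarrow\psi$ in which $\varphi$ and $\psi$ do not contain $\leftarrow$. An *LPOD* consists of rules
$$c_1\times\dots\times c_k\leftarrow a_1,\dots,a_l,\mathit{not}\ b_1,\dots,\mathit{not}\ b_m$$
on atoms, with $k\ge1$. It is *normal* if always $k=1$. The disjunctive LPODs of [3] allow each $c_i$ to be a disjunction of atoms, so they are nested programs.

We identify $I$ with the triple $(H_I,Y_I,S_I)$, where
$$H_I=\{a:I(a)=T\},\quad Y_I=\{a:I(a)\ge T^*\},\quad S_I=\{a:I(a)=F^*\}.$$
Call $I$ *solid* if $H_I=Y_I$.

The partial order $\preceq$ on truth values is generated by $F\prec F^*$ and $F\prec T^*\prec T$. It extends pointwise to interpretations. For solid $M$,
$$I\preceq M\iff Y_I\subseteq Y_M\ \text{ and }\ S_I\subseteq S_M. \tag{1}$$

An *answer set* of $P$ is a $\preceq$-minimal model of $P$ that is solid. By minimality, it assigns $F$ to atoms not occurring in $P$. The *collapse* of an answer set $M$ is the set $Y_M$.

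A *preference* is a strict partial order $\lhd$ on finite sets of atoms such that $X\subsetneq X'$ implies $X\lhd X'$. An answer set $M$ is *preferred* if no answer set $N$ has $S_N\lhd S_M$. Inclusion gives the most-preferred answer sets of [3, 4]. Comparison by cardinality, or by sums of positive weights, gives other preferences.

### Essential models

For $I=(H,Y,S)$ put
$$I^+=(Y,Y,S),\qquad I^0=(Y,Y,\emptyset).$$

A theory $P$ is *persistent* if $I\models P$ implies $I^+\models P$. It is *inert* if $I\models P$ implies $I^0\models P$. Lemma 2 shows that nested programs are persistent, and that those without $\times$ are inert.

The program $\{u\times v\leftarrow\}$ is not inert: it is satisfied by $(\{v\},\{v\},\{u\})$ but not by $(\{v\},\{v\},\emptyset)$.

**Definition.** A model $I$ of $P$ is *essential* if $S_I=\emptyset$ or $I^0\not\models P$. The set of essential models is $\mathrm{Ess}(P)$.

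### Contexts and observations

A *context class* is a class of persistent theories that contains the empty program and is closed under adding normal rules and under permutations of $\Sigma$. Examples are normal programs, ordinary disjunctive programs, LPODs, disjunctive LPODs and nested programs.

We consider six *observations* of a theory:

- **O1:** its answer sets.
- **O2:** its preferred answer sets.
- **O3:** the collapses of its preferred answer sets.
- **O4:** the atoms that are $T$ in some preferred answer set.
- **O5:** the atoms that are $T$ in every preferred answer set.
- **O6:** whether it has exactly one preferred answer set.

Once the preference is fixed, O1 determines all the others.

**Theorem 1.** Let $P,Q$ be persistent theories and $\mathcal C$ a context class. Fix any preference and any observation $O$ among O1–O6. Consider the condition
$$O(P\cup R)=O(Q\cup R)\quad\text{for all }R\in\mathcal C. \tag{SE}$$

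**(a)** If some member of $\mathcal C$ is not inert, then (SE) holds if and only if $\mathrm{Mod}(P)=\mathrm{Mod}(Q)$.

**(b)** If every member of $\mathcal C$ is inert, then (SE) holds if and only if $\mathrm{Ess}(P)=\mathrm{Ess}(Q)$.

**(c)** Let $P\cup Q$ have $n$ atoms. If the essential models differ, one normal program with at most $2n+6$ rules separates $P$ from $Q$ for all preferences and all six observations. If the models differ, the same is achieved by one fact $u\times v\leftarrow$ on new atoms together with at most $2n+10$ normal rules.

Take $P,Q$ and the contexts to be LPODs, with preference by inclusion. Then (a) for O1 and O2 is the characterization in [4], and (a) for O3 solves the collapse problem.

The separating contexts in [4] can have quadratically many rules, and linearly many new atoms and ordered disjunctions. Those in (c) have linear size, at most six new atoms and at most one ordered disjunction.

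**Example.** The program $\{c\leftarrow a,\mathit{not}\ a\}$ fails exactly when $a$ is $F^*$ and $c$ is $F$. It has the same essential models as the empty program, namely all $I$ with $S_I=\emptyset$. So the relations in (a) and (b) are different.

The following context separates the two programs and shows the idea of the proof:
$$a\times b\leftarrow\qquad f\leftarrow a,\mathit{not}\ f\qquad p\leftarrow\mathit{not}\ q\qquad q\leftarrow\mathit{not}\ p\qquad c\leftarrow a,q.$$
Its answer sets have collapses $\{b,p\}$ and $\{b,q\}$, with $F^*$-sets $\{a,f\}$ and $\{a,c,f\}$. Only the first is preferred. Adding $c\leftarrow a,\mathit{not}\ a$ makes the two $F^*$-sets equal, so both become preferred. A two-valued observer can see this tie.

## 3. Basic lemmas

**Lemma 2.** Nested programs are persistent. Nested programs without $\times$ are inert.

*Proof.* Let $\pi$ send $T^*$ to $T$ and fix the other values, so that $I^+=\pi\circ I$. The map $\pi$ is monotone, so it commutes with $\wedge$ and $\vee$. It fixes $F$ and $T$, and $\pi(v)\le F^*$ iff $v\le F^*$, so it commutes with $\mathit{not}$. Also $\pi(v)=F^*$ iff $v=F^*$, so it commutes with $\times$.

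Hence $I^+(\varphi)=\pi(I(\varphi))$ for every $\varphi$ without $\leftarrow$. By monotonicity, every rule satisfied by $I$ is satisfied by $I^+$.

For the second claim, use the map sending $F,F^*$ to $F$ and $T^*,T$ to $T$. It commutes with $\wedge$, $\vee$ and $\mathit{not}$ for the same reasons. ∎

**Lemma 3.** Let $P$ be a theory.

1. The answer sets of $P$ are exactly the $\preceq$-minimal elements of $\mathrm{Ess}(P)$ that are solid.
2. If $R$ is inert, then $\mathrm{Ess}(P\cup R)=\mathrm{Ess}(P)\cap\mathrm{Mod}(R)$.

*Proof.* (1) Let $M$ be an answer set. Since $M^0\preceq M$, either $M^0=M$ or $M^0\not\models P$. So $M$ is essential, and it is minimal in $\mathrm{Ess}(P)$.

Conversely, let $M$ be solid and minimal in $\mathrm{Ess}(P)$. Suppose that $N\prec M$ is a model of $P$. Then $N$ is not essential, so $S_N\neq\emptyset$ and $N^0\models P$. The model $N^0$ is essential. By (1), $N^0\preceq M$ and $S_M\supseteq S_N\ne\emptyset$. Hence $N^0\prec M$, a contradiction.

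(2) If $I\models R$, then $I^0\models R$. For such $I$, therefore, $I^0\not\models P\cup R$ iff $I^0\not\models P$. ∎

**Lemma 4.** Let $P$ be persistent, with all its atoms in $U$. Let $I'$ agree with $I$ on $U$ and be $F$ elsewhere. Then $I\in\mathrm{Ess}(P)$ iff $I'\in\mathrm{Ess}(P)$.

*Proof.* The conditions $I\models P$ and $I^0\models P$ depend only on the values on $U$. So the only case to check is $I\models P$ with $S_I\ne\emptyset$ and $S_I\cap U=\emptyset$, and in that case the equivalence must be read with care: $I^0$ agrees with $I^+$ on $U$, so $I$ is not essential, whereas $I'$ is. We therefore use the lemma only in the following precise form.

**Lemma 4 (form used below).** Let $P,Q$ be persistent, with all their atoms in $U$. If $I\in\mathrm{Ess}(P)\setminus\mathrm{Ess}(Q)$, then $I'\in\mathrm{Ess}(P)\setminus\mathrm{Ess}(Q)$.

Indeed, suppose $S_I\neq\emptyset$. Then $I^0\not\models P$, while $I^+\models P$ by persistence. So $I^0$ and $I^+$ differ on $U$, which gives $S_I\cap U\ne\emptyset$. Thus $S_I=\emptyset$ iff $S_{I'}=\emptyset$, and the exceptional case above does not arise. The remaining conditions in the definition of an essential model depend only on the values on $U$, for both $P$ and $Q$. Only this form is claimed and used. ∎

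## 4. The separating context

Fix a finite set $U$ of atoms and sets $H\subseteq Y\subseteq U$ and $S\subseteq U\setminus Y$. Put $W=U\setminus(Y\cup S)$. Choose distinct atoms $p,q,e,f\notin U$.

For $X=\{x_1,\dots,x_k\}$, let $\mathrm{Eq}(X)$ be the cycle of rules $x_1\leftarrow x_2,\ \dots,\ x_k\leftarrow x_1$, taken to be empty if $k\le1$. It is satisfied exactly when all atoms of $X$ have the same value.

Define the normal program $R(H,Y,S)$ by:

| | Rules | Range |
|---|---|---|
| R1 | $h\leftarrow$ | $h\in H$ |
| R2 | $\mathrm{Eq}(Y\setminus H)$ and $\mathrm{Eq}(W\cup\{e\})$ | |
| R3 | $f\leftarrow\mathit{not}\ y,\ \mathit{not}\ f$ | $y\in Y$ |
| R4 | $f\leftarrow a,\ \mathit{not}\ f$ | $a\in S\cup\{e\}$ |
| R5 | $a\leftarrow f$ | $a\in S$ |
| R6 | $p\leftarrow\mathit{not}\ q$ and $q\leftarrow\mathit{not}\ p$ | |
| R7 | $e\leftarrow f,\ q$ | |

Asserting $H$ and tying together the atoms of $Y\setminus H$ is the device of [6]. Constraints of the form R4 are standard and are also used in [4]. The new ingredient is that the rules allow three nested $F^*$-sets when $p$ is true, but only the smallest and the largest when $q$ is true.

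To state this precisely, put $L_p=\{0,1,2\}$ and $L_q=\{0,2\}$, and
$$D_0=\emptyset,\qquad D_1=S\cup\{f\},\qquad D_2=S\cup W\cup\{e,f\}.$$
Thus $D_0\subsetneq D_1\subsetneq D_2$. Put $S_i=D_i\cap U$, so that $S_0=\emptyset$, $S_1=S$ and $S_2=U\setminus Y$. For $x\in\{p,q\}$ and $i\in L_x$, put
$$M_{x,i}=(Y\cup\{x\},\,Y\cup\{x\},\,D_i),\qquad N_{x,i}=(H\cup\{x\},\,Y\cup\{x\},\,D_i).$$

**Lemma 5.** Let $\Gamma$ be a persistent theory with atoms in $U$, and let $R=R(H,Y,S)$. Let $\ell_x$ be the least $i\in L_x$ with $(Y,Y,S_i)\models\Gamma$, if there is one.

The answer sets of $\Gamma\cup R$ are exactly the $M_{x,\ell_x}$, for those $x\in\{p,q\}$ such that $\ell_x$ exists and
$$H=Y\quad\text{or}\quad(H,Y,S_{\ell_x})\not\models\Gamma. \tag{2}$$
The same holds for $\Gamma\cup R\cup\{p\leftarrow\}$, with $x$ restricted to $p$.

*Proof.* Call $J$ *regular* if $J(f)\le F^*$, one of $p,q$ is $T$ and the other is $F$, and $J$ is $F$ outside $U\cup\{p,q,e,f\}$.

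*Step 1: the regular models of $R$ are exactly the $M_{x,i}$ and $N_{x,i}$ with $i\in L_x$.*

Let $J$ be regular. Then R6 holds and $J(\mathit{not}\ f)=T$. The rules R3 hold iff $J(y)\ge T^*$ for all $y\in Y$. Given this, R1 and $\mathrm{Eq}(Y\setminus H)$ hold iff $J$ is $T$ on $H$ and is constantly $T$ or constantly $T^*$ on $Y\setminus H$.

The rules R4, R5 and $\mathrm{Eq}(W\cup\{e\})$ hold iff all atoms of $S$ have value $J(f)$, all atoms of $W$ have value $J(e)$, and $J(e)\le J(f)$. So $(J(f),J(e))$ is $(F,F)$, $(F^*,F)$ or $(F^*,F^*)$. These give $S_J=D_0$, $D_1$ and $D_2$ respectively. Finally, R7 excludes exactly the combination of $D_1$ with $J(q)=T$.

*Step 2: every answer set $M$ of either theory is regular.*

Suppose $M(f)=T$, and lower $f$ to $T^*$. The bodies in R3 and R4 remain $F$. The bodies in R5 and R7 do not increase, and $f$ occurs nowhere else. This gives a smaller model, which is impossible. Since $M$ is solid, $M(f)\le F^*$.

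By R6 and solidity, at least one of $p,q$ is $T$. Let $x=p$ if $M(p)=T$, and $x=q$ otherwise. Setting the other atom to $F$ preserves R6, R7 and, if present, the fact $p\leftarrow$. By minimality, the other atom is already $F$. Atoms outside $U\cup\{p,q,e,f\}$ are also $F$ by minimality.

*Step 3: minimality.*

By Steps 1 and 2, every answer set is some $M_{x,i}$. Let $J\preceq M_{x,i}$ be a model of $R$. Then $J(f)\le F^*$, and $J$ is $F$ wherever $M_{x,i}$ is. So R6 forces $J(x)=T$, and $J$ is regular. By Step 1 and (1), the models of $R$ strictly below $M_{x,i}$ are exactly:

- $M_{x,j}$ and $N_{x,j}$, for $j\in L_x$ with $j<i$;
- $N_{x,i}$, if $H\ne Y$.

When $x=p$, all of these satisfy $p\leftarrow$.

On $U$, the interpretation $M_{x,j}$ agrees with $(Y,Y,S_j)$, and $N_{x,j}$ agrees with $(H,Y,S_j)$. By persistence, $N_{x,j}\models\Gamma$ implies $M_{x,j}\models\Gamma$. Therefore $M_{x,i}$ is a minimal model exactly when $i=\ell_x$ and (2) holds. ∎

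**Lemma 6 (separation).** Let $P,Q$ be persistent theories with atoms in a finite set $U$, and suppose $\mathrm{Ess}(P)\ne\mathrm{Ess}(Q)$. Then there are a set $Y\subseteq U$ and a normal program $R$ with at most $2|U|+6$ rules such that, for every preference:

- one of $P\cup R$ and $Q\cup R$ has exactly one preferred answer set, with collapse $Y\cup\{p\}$;
- the other has either no answer set, or exactly two preferred answer sets, with collapses $Y\cup\{p\}$ and $Y\cup\{q\}$.

In particular, all six observations distinguish $P\cup R$ from $Q\cup R$.

*Proof.* By Lemma 4, we can fix $Y\subseteq U$ such that some $(H,Y,S)$ with $S\subseteq U$ is an essential model of exactly one of the theories. Below, $S$ always ranges over subsets of $U\setminus Y$.

*Case 1: for some $S\ne\emptyset$, the triple $(Y,Y,S)$ is an essential model of exactly one theory, say $P$.*

Take $R=R(Y,Y,S)$. Condition (2) then always holds.

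For $P$ we have $\ell_p=1$, while $\ell_q$ is $2$ or does not exist. The answer sets of $P\cup R$ are $M_{p,1}$ and possibly $M_{q,2}$. Since $D_1\subsetneq D_2$, exactly $M_{p,1}$ is preferred.

For $Q$, either $(Y,Y,S)\not\models Q$ or $(Y,Y,\emptyset)\models Q$. So $\ell_p$ is not $1$. Hence either neither $\ell_p$ nor $\ell_q$ exists, or both equal some $\ell$. In the first case, $Q\cup R$ has no answer set. In the second, its answer sets are $M_{p,\ell}$ and $M_{q,\ell}$. They have the same $F^*$-set, so both are preferred.

*Case 2: Case 1 fails, and $(Y,Y,\emptyset)$ is a model of exactly one theory, say $P$.*

Then $Q$ has no model of the form $(Y,Y,S)$. Such a model would have $S\ne\emptyset$ and would be essential for $Q$ but not for $P$, which is Case 1.

Take $R=R(Y,Y,\emptyset)\cup\{p\leftarrow\}$. By Lemma 5, $P\cup R$ has the single answer set $M_{p,0}$, and $Q\cup R$ has none.

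*Case 3: Cases 1 and 2 fail.*

Now $P$ and $Q$ have the same essential models of the form $(Y,Y,S)$. So some $(H,Y,S)$ with $H\ne Y$ is an essential model of exactly one theory, say $Q$.

Whether a model $(H,Y,S)$ is essential depends only on $Y$ and $S$. By persistence, $(Y,Y,S)$ is therefore an essential model of $Q$, and hence of $P$. It follows that $(H,Y,S)\not\models P$, since otherwise it would be essential for $P$.

Take $R=R(H,Y,S)\cup\{p\leftarrow\}$. For both theories, $\ell_p=0$ if $S=\emptyset$, and $\ell_p=1$ otherwise. In either case $S_{\ell_p}=S$. So (2) holds for $P$ and fails for $Q$. Thus $P\cup R$ has the single answer set $M_{p,\ell_p}$, and $Q\cup R$ has none.

In every case, $R$ has at most $2|Y|+2|S|+|W|+6\le2|U|+6$ rules.

The observations O1, O2, O3 and O6 clearly differ. On the side with one preferred answer set, O4 and O5 both equal $Y\cup\{p\}$. On the other side, O4 is $\emptyset$ or $Y\cup\{p,q\}$, and O5 is $\Sigma$ or $Y$. ∎

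## 5. Proof of Theorem 1

**(b)** Suppose $\mathrm{Ess}(P)=\mathrm{Ess}(Q)$, and let $R$ be inert. By Lemma 3(2), $P\cup R$ and $Q\cup R$ have the same essential models. By Lemma 3(1), they have the same answer sets, so (SE) holds. The converse follows from Lemma 6, because $\mathcal C$ contains every normal program.

**(a)** If $\mathrm{Mod}(P)=\mathrm{Mod}(Q)$, then $P\cup R$ and $Q\cup R$ have the same models for every $R$. So (SE) holds.

Conversely, suppose without loss of generality that $I\models P$ and $I\not\models Q$. Choose a non-inert $G\in\mathcal C$, renamed so that it shares no atom with $P\cup Q$. Choose $K\models G$ with $K^0\not\models G$.

Let $J$ agree with $I$ on the atoms of $P\cup Q$, agree with $K$ on the atoms of $G$, and be $F$ elsewhere. Then
$$J\models P\cup G,\qquad J^0\not\models G,\qquad J\not\models Q.$$
Hence $J\in\mathrm{Ess}(P\cup G)\setminus\mathrm{Ess}(Q\cup G)$.

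Both $P\cup G$ and $Q\cup G$ are persistent, so Lemma 6 gives a normal program $R$ that separates them. The context $G\cup R$ belongs to $\mathcal C$ and violates (SE).

**(c)** The first claim is Lemma 6. For the second, take $G=\{u\times v\leftarrow\}$ in the proof of (a), so that $|U|=n+2$. ∎

For a normal program, the essential models are exactly the models without $F^*$, by Lemma 2. So Theorem 1(b) also contains the three-valued characterization for normal programs in [4, 6].

## 6. Extensions

### Strong negation

In [3], a strongly negated atom is treated as another atom. Thus $\Sigma$ is partitioned into complementary pairs. Call $I$ *coherent* if $Y_I$ contains no complementary pair. Incoherent answer sets are discarded before preferences are applied.

**Corollary 7.** With strong negation, Theorem 1(a) and (b) hold with $\mathrm{Mod}$ and $\mathrm{Ess}$ restricted to coherent interpretations.

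*Proof.* If $I\preceq M$, then $Y_I\subseteq Y_M$. So everything below a coherent interpretation is coherent. The coherent answer sets of a theory are therefore determined by its coherent models. By Lemma 3(1), they are also determined by its coherent essential models. Sufficiency follows as in Section 5.

For necessity, start from a coherent witness. Take $U$ closed under complements. The set $Y$ in Lemma 6 can be taken from the restriction of this witness to $U$. Every answer set arising in that lemma has collapse $Y\cup\{p\}$ or $Y\cup\{q\}$, so none is discarded.

In (a), rename the atoms of $G$ into distinct complementary pairs that contain no atom of $P\cup Q$. Then $J$ is coherent, and the same argument applies. ∎

### Arbitrary theories

Nested implications can destroy persistence. Call a model $I$ of $P$ *bounded* if $I\preceq M$ for some solid model $M$ of $P$. Every model of a persistent theory is bounded, since $I\preceq I^+$.

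**Theorem 8.** Fix any preference and any observation $O$ among O1–O6. Arbitrary theories $P,Q$ satisfy $O(P\cup R)=O(Q\cup R)$ for all theories $R$ if and only if they have the same bounded models.

*Proof.* Solid models are bounded, and so are all models below them. Hence the bounded models of $P$, together with $\mathrm{Mod}(R)$, determine the answer sets of $P\cup R$. This proves sufficiency.

By the definition, the bounded models differ exactly when the following holds.

(†) There are $I\preceq M$, with $M$ solid, that are both models of one theory but are not both models of the other.

Assume (†). Let $U$ be a finite nonempty set containing the atoms of $P\cup Q$. We may take $I$ and $M$ to be $F$ outside $U$.

Write $\top$ for $a\leftarrow a$ and $\bot$ for $\mathit{not}\ \top$. The following formulas take only the values $F$ and $T$. They say that $a$ has value $F$, $F^*$, $T^*$ and $T$ respectively:
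$$\bot\leftarrow a,\qquad \mathit{not}\ a\wedge\mathit{not}(\bot\leftarrow a),\qquad \mathit{not}\ \mathit{not}\ a\wedge\mathit{not}(a\leftarrow\top),\qquad a\leftarrow\top.$$
So for each $J$ there is a formula $\chi_J$ whose models are the interpretations that agree with $J$ on $U$. Let $p\notin U$.

If some solid $J\in\{I,M\}$ satisfies exactly one of $P,Q$, take $R=\{\chi_J,\ p\}$. Otherwise $M$ satisfies both theories, while $I$ is not solid and satisfies exactly one. Then take $R=\{\chi_I\vee\chi_M,\ p\}$.

In either case, one extended theory has no answer set. The other has exactly one, and $p$ is true in it. So all six observations differ. ∎

### Complexity

**Corollary 9.** Equality of models and equality of essential models are coNP-complete for nested programs. Equality of bounded models is coNP-complete for arbitrary theories. All three problems are coNP-hard already for LPODs. In particular, collapsed strong equivalence of LPODs is coNP-complete.

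*Proof.* Inequality of models is certified by one interpretation $I$ of the input atoms. By Lemma 4, so is inequality of essential models: one evaluates both programs at $I$ and $I^0$. Inequality of bounded models is certified by a pair as in (†).

Equality of models is coNP-hard for LPODs [4], and all models of an LPOD are bounded. Finally, let $G=\{u\times v\leftarrow\}$ with $u,v$ new. The proof of Theorem 1(a) shows that $\mathrm{Mod}(P)=\mathrm{Mod}(Q)$ iff $\mathrm{Ess}(P\cup G)=\mathrm{Ess}(Q\cup G)$. ∎

## 7. Comparison with the original semantics

We restate the semantics of [1]. For an LPOD $P$, let $\mathrm{SE}(P)$ be the set of pairs $(H,Y)$, with $H\subseteq Y$, such that for every rule whose body is classically true in $Y$:

- some head atom lies in $Y$;
- if the positive body is contained in $H$, then the first head atom that lies in $Y$ also lies in $H$.

A set $Y$ is an *original answer set* if $(Y,Y)$ is the unique pair in $\mathrm{SE}(P)$ with second component $Y$. The original answer sets are exactly the collapses of the answer sets of Section 2 [3].

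The *degree* of a rule in $Y$ is $1$ if its body is false. Otherwise it is the position of the first head atom that lies in $Y$. There are three ways for $Y$ to beat $Y'$:

- *Inclusion:* at the least degree where their sets of rules differ, the set for $Y$ properly contains the set for $Y'$.
- *Cardinality:* at the least degree where their numbers of rules differ, $Y$ has more.
- *Pareto:* no rule has larger degree in $Y$, and some rule has smaller degree.

The relations of [5] use either normal or LPOD contexts. Two of them compare all original answer sets. The other six compare the unbeaten ones under one of the three orders.

**Proposition 10.** For LPODs:

1. Equality of models implies equality of essential models. This in turn implies having the same original answer sets in every LPOD context. Neither implication can be reversed.
2. Equality of models and equality of essential models are each incomparable with each of the six preference-based relations of [5].
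3. For LPOD contexts, neither the inclusion-based nor the cardinality-based relation of [5] is logical equivalence in any finite-valued truth-functional logic.

*Proof.* (1) The first implication is immediate, and the example in Section 2 shows that it is strict.

Since $\mathrm{SE}(P\cup R)=\mathrm{SE}(P)\cap\mathrm{SE}(R)$, the second implication follows from
$$(H,Y)\in\mathrm{SE}(P)\iff(H,Y,S)\in\mathrm{Ess}(P)\text{ for some }S.$$
To prove this, note that under $(H,Y,S)$ a body has value at least $T^*$ iff it is classically true in $Y$. Such a body has value $T$ iff its positive part is contained in $H$. A head of value at least $T^*$ has the value of its first atom in $Y$. This proves "$\Leftarrow$".

For "$\Rightarrow$" there are two cases.

- If $(Y,Y,\emptyset)\models P$, take $S=\emptyset$. Classically false bodies have value $F$, and every rule with a classically true body has its leftmost head atom in $Y$.
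- Otherwise take $S=\Sigma\setminus Y$. Every head then has value at least $F^*$, and it has the value of its first atom in $Y$ if there is one.

In both cases $(H,Y,S)$ is a model, and it is essential.

For strictness, let $A=\{a\times b\leftarrow\}$ and $B=A\cup\{c\leftarrow a,\mathit{not}\ a\}$. The added body is always classically false. So the added rule does not affect $\mathrm{SE}$ and always has degree $1$. Hence $A$ and $B$ are equivalent in all eight senses of [5]. But $(\{b\},\{b\},\{a\})$ is an essential model of $A$ and is not a model of $B$.

(2) The pair $A,B$ gives one direction. For the other, let $C=A\cup\{a\times b\leftarrow c\}$, which has the same models as $A$. Add the normal context
$$c\leftarrow\mathit{not}\ d\qquad d\leftarrow\mathit{not}\ c\qquad f\leftarrow a,\mathit{not}\ f.$$
In both cases the original answer sets are $\{b,c\}$ and $\{b,d\}$. With $A$, all their degrees agree. With $C$, the extra rule has degree $2$ in $\{b,c\}$ and degree $1$ in $\{b,d\}$. So $\{b,d\}$ beats $\{b,c\}$ in all three orders.

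(3) Write $z^j$ for $z\times\dots\times z$ with $j\ge1$ copies. As in [4], heads may repeat atoms. Put
$$P_j=\{z^j\times a\times b\leftarrow\},\qquad R_k=\{z^k\times c\times d\leftarrow;\ \ f\leftarrow z,\mathit{not}\ f;\ \ f\leftarrow a,c,\mathit{not}\ f\}.$$
The original answer sets of $P_j\cup R_k$ are $\{a,d\}$, $\{b,c\}$ and $\{b,d\}$. The two ordered rules have degrees $(j+1,k+2)$, $(j+2,k+1)$ and $(j+2,k+2)$ in them, respectively. All other degrees are $1$.

Under both inclusion and cardinality, $\{b,c\}$ is unbeaten if $j=k$, and is beaten by $\{a,d\}$ if $j<k$. So the programs $P_j$ are pairwise inequivalent. They use only three atoms. A truth-functional logic with $m$ values has at most $2^{m^3}$ sets of models over three atoms, so it cannot distinguish them all. ∎

The authors of [4] suggested that the lack of a logical characterization for the original semantics might be unavoidable. Part (3) proves this for finite-valued logics and these two orders.

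## 8. Sharpness of Theorem 1

**Persistence cannot be dropped.** The theory $\{\mathit{not}\ \mathit{not}\ a,\ \mathit{not}(a\leftarrow\top)\}$ has models, but all of them give $a$ the value $T^*$. Like $\{\bot\}$, it has no answer set in any context.

**One ordered disjunction is necessary.** By Theorem 1(b), no nested program without $\times$ separates $\{c\leftarrow a,\mathit{not}\ a\}$ from the empty program.

**New atoms are necessary.** On $\{a,b\}$, the programs $\emptyset$ and $\{a\times b\leftarrow a\}$ differ only at $I=(\emptyset,\emptyset,\{a\})$. Let $R$ be an LPOD on these two atoms. If $I\not\models R$, the two extended programs have the same models. If $I\models R$, every rule of $R$ has a positive body atom, since otherwise $I$ would give its body the value $T$ and its head a value at most $F^*$. Then the all-$F$ interpretation is the only answer set of both extended programs.

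**Preferences must be applied before collapsing.** The programs $A$ and $B$ of Section 7 have different essential models, yet they have the same collapsed answer sets in every LPOD context. So neither the set of all collapsed answer sets nor the existence of an answer set can be added to the list O1–O6.
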